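# Random differences in Szemerédi's theorem: a proof by digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frantzikinakis, Lesigne and Wierdl proved that Szemerédi's theorem for $k$-term progressions holds with the common difference restricted to a random set, provided the selection probabilities decrease and satisfy $u_n n^{1/k}\to\infty$. We give a half-page proof for every $k$. Beyond Szemerédi's theorem, it uses one identity about base-$q$ digits, the pigeonhole principle and a union bound. The identity also works in higher dimensions. As a by-product we extend the three ergodic theorems of the same paper to commuting transformations, which solves a problem posed there.

## 1. Introduction

Fix $k=\ell+1\ge2$ and write $[N]=\{1,\dots,N\}$. A *progression* is a set $\{a,a+d,\dots,a+(k-1)d\}$ of integers with difference $d\ge1$. Let $1\ge u_1\ge u_2\ge\dots\ge0$, and let $R$ be the random set that contains each positive integer $n$ independently with probability $u_n$.

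**Theorem 1.** *If $\limsup_{n\to\infty} u_n n^{1/k}=\infty$, then almost surely every set of positive integers with positive upper density contains a progression whose difference lies in $R$.*

With $\lim$ in place of $\limsup$, this is the main theorem of Frantzikinakis, Lesigne and Wierdl [FLW], their "random $\ell$-intersectivity theorem". They note that $N^{-(1-1/k)}\sum_{n\le N}u_n\to\infty$ is enough. That condition also implies ours, since it fails when $u_n=O(n^{-1/k})$.

### Previous work

Christ [C] and Frantzikinakis, Lesigne and Wierdl [FLW12] first treated $u_n=n^{-\alpha}$ with $\alpha<2^{2-k}$. Three later methods reach or pass the exponent $1/k$. The last two are stated for subsets of $[N]$ with a uniform selection probability $p$.

* **Residue classes.** The proof in [FLW] compares random averages of correlation sequences with their expectations. It transfers them to finite intervals and splits the functions into residue classes modulo $k-1$ primes of optimized size. It then uses the Chinese remainder theorem, Bernstein's inequality, the strong law of large numbers and summation by parts.

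* **Codes and matrices.** Briët, Dvir and Gopi [BDG], Briët and Gopi [BG], and Briët and Castro-Silva [BC] together show that $p\ge N^{-2/k+o(1)}$ suffices. They use lower bounds for locally decodable codes or the noncommutative Khintchine inequality.

* **Kakeya sets.** Dahia [D] shows that $p\ge CN^{-c/\log\log k}$ suffices for $k\ge3$, with an unspecified absolute constant $c>0$. This is the best bound for large $k$, and the simplest earlier argument I know. It applies pigeonholing and a union bound to a small set containing a progression of every difference in $[N]$. That set is taken from Green and Ruzsa [GR], who build it from quadratic residues modulo a product of primes, the Chinese remainder theorem, estimates for primes and a base-$Q$ product. Dahia's bound reaches the exponent $1/k$ only for sufficiently large $k$. A footnote in [D] observes that random sampling gives $N^{-1/k+o(1)}$ in general, which falls short of Theorem 1.

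### What is new

The pigeonhole and union-bound steps below are as in [D]. Thinning before taking a union bound is already the strategy of [FLW], who credit it to Conlon and Gowers.

The new point is that the number-theoretic constructions in [FLW] and [D] can be replaced by the single identity (1). The resulting proof uses no primes, congruences, concentration inequalities or quoted Kakeya construction. It gives the exponent $1/k$ for every $k$, with no logarithmic loss. It does not improve the exponents of [BC] or [D].

The identity applies unchanged to any $k$-point pattern in $\mathbb Z^m$ and to commuting transformations, where the method of [FLW] does not work [FLW, §7.4]. Section 3 draws the ergodic consequences. It is not needed for Theorem 1.

The identity has well-known relatives. The linear forms $\sum_j(i-j)x_j$ are those used to deduce Szemerédi's theorem from hypergraph removal [FR]. Similar missing-digit sets appear in work of Keleti, Nagy and Shmerkin [KNS] and of Thornton [Th].

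## 2. Proof of Theorem 1

The case $u_n\equiv1$ of Theorem 1 is Szemerédi's theorem [S]. Like all the proofs above, we take it as known, and we quote nothing else. We use Varnavides's counting form [V], whose standard derivation is recalled in the appendix.

> **(Sz)** For each $\delta>0$ there is $c=c(k,\delta)>0$ such that, for all large $N$, every $A\subseteq[N]$ with $|A|\ge\delta N$ contains at least $cN^2$ progressions.

Fix $\delta>0$ and a large $N$. For $X\subseteq\mathbb Z$, let $D(X)$ be the set of $d\in[N]$ that are differences of progressions in $X$.

**Step 1: the identity.** Let $q=\lfloor N^{1/k}\rfloor+1$. Write each $d\in[N]$ in base $q$ as $d=\sum_{j=0}^{k-1}d_jq^j$, and put $s(d)=\sum_{j=0}^{k-1} j\,d_jq^j$. For $0\le i<k$, the number
$$
id-s(d)=\sum_{j=0}^{k-1}(i-j)\,d_jq^j \tag{1}
$$
does not depend on the digit $d_i$. Hence the set
$$
S=\{id-s(d): 0\le i<k,\ d\in[N]\}
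$$
has at most $kq^{k-1}\le k2^{k-1}N^{1-1/k}$ elements.

**Step 2: pigeonhole.** Let $A\subseteq[N]$ with $|A|\ge\delta N$. To each progression in $A$, with first term $a$ and difference $d$, assign the number $t=a+s(d)\in[kN]$. By (Sz), some $t$ is assigned to at least $cN/k$ progressions. Their differences are distinct, because $t$ and $d$ determine $a$. They lie in $t+S$, because $a+id=t+(id-s(d))$. So the set $B=(A-t)\cap S$ satisfies
$$
D(B)\subseteq D(A),\qquad |D(B)|\ge cN/k .
$$

**Step 3: union bound.** Let $\mathcal E_N$ be the event that $R\cap D(A)=\emptyset$ for some $A\subseteq[N]$ with $|A|\ge\delta N$. On this event, Step 2 shows that $R$ misses $D(B)$ for some $B\subseteq S$ with $|D(B)|\ge cN/k$. Since $u_d\ge u_N$ for $d\in[N]$,
$$
\mathbb P(\mathcal E_N)\le 2^{|S|}(1-u_N)^{cN/k}
\le\exp\Big(N^{1-1/k}\Big(k2^{k-1}-\frac ck\,u_NN^{1/k}\Big)\Big). \tag{2}
$$
By hypothesis, the right side tends to $0$ along a subsequence. Thus $\bigcap_N\mathcal E_N$ has probability zero.

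For every $N$, a set of upper density greater than $\delta$ has at least $\delta N$ elements in some translate of $[N]$. If such a set contains no progression with difference in $R$, then every $\mathcal E_N$ occurs. Taking $\delta=1/2,1/3,\dots$ proves the theorem. ∎

**Example.** For $k=3$ and $q=10$, the progression (1) is
$$
-10d_1-200d_2,\qquad d_0-100d_2,\qquad 2d_0+10d_1 .
$$
So a set of at most $300$ integers contains a three-term progression of every difference below $1000$.

**The finitary version.** Suppose each element of $[N]$ is chosen with probability $p_N$, where $p_NN^{1/k}\to\infty$. Then (2) holds with $p_N$ in place of $u_N$ and is summable in $N$. Borel–Cantelli gives the finitary theorem of [FLW, §7.1].

**Higher dimensions.** Let $v_0,\dots,v_{k-1}\in\mathbb Z^m$ be distinct. Under the hypothesis of Theorem 1, almost surely every subset of $\mathbb Z^m$ of positive upper density contains a set $\{a+dv_0,\dots,a+dv_{k-1}\}$ with $d\in R$.

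Indeed, put $s(d)=\sum_j d_jq^jv_j$. Then $dv_i-s(d)=\sum_jd_jq^j(v_i-v_j)$ does not depend on $d_i$. The counting form of the Furstenberg–Katznelson theorem [FK] gives at least $cN^{m+1}$ copies of the pattern in any subset of $[N]^m$ of density at least $\delta$, for large $N$. The vector $t=a+s(d)$ takes $O(N^m)$ values. The rest of the proof is unchanged apart from constants.

## 3. The ergodic theorems, for commuting transformations

Write $R=\{r_1<r_2<\cdots\}$, $U_n=1_R(n)$ and $W_N=\sum_{n\le N}u_n$. A *system* consists of a probability space $(X,\mu)$, commuting measure-preserving maps $T_1,\dots,T_\ell$ (not necessarily invertible), and bounded measurable functions $F_1,\dots,F_\ell$. As usual, $TF=F\circ T$.

**Theorem 2.** *For a system, put $G_n=T_1^nF_1\cdots T_\ell^nF_\ell$.*

*(a) If $W_N/N^{1-1/k}\to\infty$, then almost surely, for every system, $\frac1K\sum_{j\le K}G_{r_j}$ converges in $L^2$ to the same limit as $\frac1N\sum_{n\le N}G_n$.*

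*(b) If $W_N\ge N^{1-1/k}(\log N)^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $N$, then almost surely, for every system, $\frac1{W_N}\sum_{n\le N}(U_n-u_n)G_n\to0$ almost everywhere.*

**Theorem 3.** *Suppose that $u_n\to0$ and that $W_N\ge N^{1/2}(\log N)^{2+\varepsilon}$ for some $\varepsilon>0$ and all large $N$. Then almost surely, for every system with $\ell=2$,*
$$
\frac1K\sum_{j\le K}T_1^jF_1\cdot T_2^{r_j}F_2\longrightarrow \bar F_1\bar F_2\quad\text{almost everywhere},
$$
*where $\bar F_i$ is the projection of $F_i$ onto the $T_i$-invariant functions.*

Since $W_N\ge Nu_N$, these statements contain the three ergodic theorems of [FLW]. Those are Theorem 2 with $T_i=T^i$ and Theorem 3 with $T_1=T_2$, and their two pointwise results require one more power of $\log N$.

Theorem 2(a) solves the problem posed in [FLW, §7.4]. For two commuting maps and $u_n=n^{-\alpha}$, [FLW12] proves mean convergence in the wider range $\alpha<1/2$, and the conclusion of Theorem 3 for $0<\alpha<1/14$. An extension of the latter to $\alpha<1/2$ was announced without proof in [FLW, §7.4].

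We use the mean and pointwise ergodic theorems, and Tao's theorem [T] that $\frac1N\sum_{n\le N}G_n$ converges in $L^2$ for every system. We also use two standard consequences of $W_N\to\infty$.

* **Strong law.** Almost surely $|R\cap[N]|/W_N\to1$.
* **Summation by parts.** As $(u_n)$ is non-increasing, $\frac1N\sum_{n\le N}g_n\to g$ in a normed space implies $\frac1{W_N}\sum_{n\le N}u_ng_n\to g$.

### A two-sided union bound

The following lemma replaces Steps 2 and 3. Its transference, convexity and lacunary-subsequence devices are standard, and versions of them appear in [FLW].

**Lemma 4.** *Assume $W_N\to\infty$. For each $N$, fix an integer $M=M_N\ge\sqrt N$ and labels $\pi_i(n)\in[M]$, for $0\le i\le\ell$ and $n\in[N]$. The label $\pi_i(n)$ may depend on $N$ and on $U_1,\dots,U_{n-1}$. Then almost surely the following holds.*

*Let $\tau_{i,n}$ $(0\le i\le\ell,\ n\ge1)$ be measure-preserving maps of any probability space $(X,\mu)$, with $\tau_{0,n}=\mathrm{id}$. Suppose that for each large $N$ there are measure-preserving maps $V_1,\dots,V_N$ such that, for each $i$, the map $\tau_{i,n}\circ V_n$ depends on $n\in[N]$ only through $\pi_i(n)$. Then for all bounded measurable $F_1,\dots,F_\ell$, the functions*
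$$
\Delta_N=\frac1{W_N}\sum_{n\le N}(U_n-u_n)\prod_{i=1}^\ell F_i\circ\tau_{i,n}
$$
*tend to $0$ in $L^2$ if $M_N/W_N\to0$. They tend to $0$ almost everywhere if $M_N/W_N=O((\log N)^{-1-\varepsilon})$ for some $\varepsilon>0$.*

*Proof.* Fix $\lambda\in\{1,\frac12,\frac13,\dots\}$. We first show that almost surely, for all large $N$ and all $f_0,\dots,f_\ell:[M]\to[0,1]$,
$$
\Big|\sum_{n\le N}(U_n-u_n)\prod_{i=0}^\ell f_i(\pi_i(n))\Big|
\le\lambda\sum_{n\le N}u_nf_0(\pi_0(n))+\frac{kM}\lambda . \tag{3}
$$
The left side minus the right side is convex in each of the $kM$ variables $f_i(y)$ separately. So it suffices to treat the $2^{kM}$ choices with values in $\{0,1\}$.

Fix one choice, and let $Y_n$ be the $n$th summand on the left. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$
\mathbb E\big(e^{\pm\lambda Y_n}\mid U_1,\dots,U_{n-1}\big)\le\exp\big(\lambda^2u_nf_0(\pi_0(n))\big).
$$
Hence $\exp\sum_{n\le N}\big(\pm\lambda Y_n-\lambda^2u_nf_0(\pi_0(n))\big)$ has expectation at most $1$. By Markov's inequality, (3) fails for this choice with probability at most $2e^{-kM}$. The total failure probability is at most $2(2/e)^{kM}$, which is summable in $N$. Borel–Cantelli proves the claim.

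Fix an outcome for which the strong law holds and the claim holds for every such $\lambda$. By multilinearity we may assume $0\le F_i\le1$. Let $F_0=1_E$ for a measurable set $E$. For each $x\in X$, the hypothesis lets us define
$$
f_i(\pi_i(n))=F_i(\tau_{i,n}V_nx),
$$
with $f_i=0$ on unused labels. Insert these functions in (3) and integrate over $x$. Since $V_n$ preserves $\mu$,
$$
\Big|\int_E\Delta_N\,d\mu\Big|\le\lambda\mu(E)+\frac{kM_N}{\lambda W_N}.
$$
Taking $E=\{\Delta_N>2\lambda\}$ and $E=\{\Delta_N<-2\lambda\}$ gives, for large $N$,
$$
\mu\{|\Delta_N|>2\lambda\}\le\frac{2kM_N}{\lambda^2W_N}. \tag{4}
$$
The $\Delta_N$ are uniformly bounded by the strong law, so (4) proves the $L^2$ assertion.

For the pointwise assertion, fix $\sigma>1$ and let $N_j$ be least with $W_{N_j}\ge\sigma^j$. Then $W_{N_j}=\sigma^j+O(1)$ and $N_j\ge\sigma^j$. So the bounds (4) are summable along $(N_j)$, and $\Delta_{N_j}\to0$ almost everywhere. For $N_j\le N<N_{j+1}$,
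$$
|\Delta_N|\le|\Delta_{N_j}|+\frac1{W_{N_j}}\sum_{N_j<n\le N_{j+1}}(U_n+u_n).
$$
By the strong law, the last term tends to $2(\sigma-1)$. Let $\sigma\downarrow1$ along a sequence. ∎

### Proof of Theorem 2

Take $q=\lfloor N^{1/k}\rfloor+1$, and write $n=\sum_{j=0}^{\ell}n_jq^j$ in base $q$ for $n\in[N]$. Let $\pi_i(n)$ encode the digits other than $n_i$, so that $M_N=q^{k-1}\asymp N^{1-1/k}$. Given a system, put
$$
T_0=\mathrm{id},\qquad \tau_{i,n}=T_i^n,\qquad V_n=\prod_{j=0}^\ell T_j^{\,N-n_jq^j}.
$$
As in (1), the map
$$
T_i^nV_n=T_i^{\,N+n-n_iq^i}\prod_{j\ne i}T_j^{\,N-n_jq^j}
$$
does not depend on $n_i$. So Lemma 4 applies, and it gives (b).

Under the hypothesis of (a), the lemma gives $\frac1{W_N}\sum_{n\le N}(U_n-u_n)G_n\to0$ in $L^2$. By Tao's theorem and summation by parts, $\frac1{W_N}\sum_{n\le N}u_nG_n$ converges to the limit of the ordinary averages. Add these two statements, take $N=r_K$, and use the strong law. ∎

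### Proof of Theorem 3

Put $m_n=1+U_1+\dots+U_{n-1}$, so that $m_{r_j}=j$. With $H_n=T_1^{m_n}F_1\cdot T_2^nF_2$, the average in the theorem equals $\frac1K\sum_{n\le r_K}U_nH_n$.

We apply Lemma 4 with $\tau_{1,n}=T_1^{m_n}$ and $\tau_{2,n}=T_2^n$. Given $N$, let $q=\lceil\sqrt N\rceil$ and $b=\lceil(W_N/q)^{1/2}\rceil$. For $n\in[N]$, write
$$
n=n'q+n'',\qquad m_n=m'b+m'',\qquad 0\le n''<q,\quad 0\le m''<b.
$$
Set $V_n=T_1^{\,b-m''}T_2^{\,N-n'q}$. Then
$$
T_1^{m_n}V_n=T_1^{\,b+m'b}\,T_2^{\,N-n'q},\qquad
T_2^nV_n=T_1^{\,b-m''}\,T_2^{\,N+n''}.
$$
Both $m'$ and $n'$ are non-decreasing in $n$. So for a fixed outcome, the sum $m'+n'$ determines the pair $(m',n')$. We therefore take
$$
\pi_0(n)=(m'',n'),\qquad \pi_1(n)=\min(m'+n',\,3bq),\qquad \pi_2(n)=(m'',n'').
$$
Almost surely, for large $N$ we have $m_n\le2W_N\le2b^2q$ for all $n\le N$. Since $n'\le q$, this gives $m'+n'\le3bq$, so the truncation in $\pi_1$ has no effect.

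Each label depends only on $U_1,\dots,U_{n-1}$ and lies in a fixed set of size at most $M_N=4bq$. Moreover,
$$
M_N/W_N=O\big((\sqrt N/W_N)^{1/2}\big)=O\big((\log N)^{-1-\varepsilon/2}\big).
$$
Lemma 4 shows that almost surely, for every system,
$$
\frac1{W_N}\sum_{n\le N}(U_n-u_n)H_n\to0\quad\text{almost everywhere}. \tag{5}
$$

If $F_2$ is $T_2$-invariant, Theorem 3 is the pointwise ergodic theorem for $T_1$. By linearity we may therefore assume $\bar F_2=0$ and $|F_1|\le1$. By (5), the strong law and summation by parts, it remains to show that $\frac1N\sum_{n\le N}H_n\to0$ almost everywhere.

We have $m_{n+1}=m_n$ unless $n\in R$, and $R$ has density zero because $u_n\to0$. So replacing $F_2$ by $T_2F_2$ changes this average by $o(1)$. For fixed $L$, the same is then true of replacing $F_2$ by $\Phi_L=\frac1L\sum_{j=0}^{L-1}T_2^jF_2$. Hence, almost everywhere,
$$
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}H_n\Big|
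\le\lim_{N\to\infty}\frac1N\sum_{n\le N}T_2^n|\Phi_L| .
$$
The right side has integral $\|\Phi_L\|_1$, which tends to $0$ as $L\to\infty$ by the mean ergodic theorem. ∎

## Appendix: Varnavides's derivation of (Sz)

By Szemerédi's theorem there is $L$ such that any set of at least $\delta L/4$ terms of an $L$-term progression contains a $k$-term progression. Let $N\ge L$, and let $A\subseteq[N]$ with $|A|\ge\delta N$.

For each $d\le N/L$, at most $2N$ progressions of length $L$ and difference $d$ meet $[N]$, and each element of $A$ lies in $L$ of them. So at least $\delta N/2$ of them contain at least $\delta L/4$ elements of $A$, and hence contain a $k$-term progression in $A$.

A given $k$-term progression lies in at most $L^2$ progressions of length $L$, since the positions of its first two terms determine the longer progression. Thus $A$ contains at least
$$
\lfloor N/L\rfloor\,\frac{\delta N}{2L^2}\ge\frac{\delta N^2}{4L^3}
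$$
progressions of length $k$. ∎
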